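\documentclass[10pt,fleqn]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{\textbf{An obstruction to being purely pseudo-Anosov}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

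\begin{abstract}
The fundamental group of a closed hyperbolic $3$--manifold that fibers over the circle embeds in the mapping class group of the once--punctured fiber.
Kent and Leininger asked whether any of its surface subgroups can be purely pseudo-Anosov, as such a subgroup would be convex cocompact.
We show that none is, provided that the manifold is $\epsilon$--thick and the genus of the fiber exceeds a constant depending only on $\epsilon$.
In fact, every finitely generated purely pseudo-Anosov subgroup is then free.
The proof also shows that every closed hyperbolic $3$--manifold group has finitely many Schottky subgroups whose conjugates no surface subgroup can avoid.
\end{abstract}

\section{Introduction: surfaces in fibered $3$--manifolds}

Let $S$ be a closed oriented surface of genus $g\geq 2$, let $\mathring S$ be the complement of a point in $S$, and write $\Mod$ for the mapping class group.
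A subgroup of a mapping class group is \textit{purely pseudo-Anosov} if all of its nontrivial elements are pseudo-Anosov.
By a \textit{surface group} we mean the fundamental group of a closed orientable surface of genus at least two.

Farb and Mosher \cite{FM} asked whether mapping class groups contain convex cocompact surface groups.
By their work and Hamenst\"adt's \cite{Ham}, this amounts to asking for a surface bundle over a surface with word--hyperbolic fundamental group.
See \cite{DDLRS} for a recent account.

Fibered $3$--manifolds offer many candidates.
Let $N$ be a closed oriented hyperbolic $3$--manifold fibering over the circle with fiber $S$.
The Birman exact sequence
\[
1\to\pi_1(S)\to\Mod(\mathring S)\to\Mod(S)\to 1
\]
identifies $\pi_1(N)$ with the preimage of the cyclic group generated by the monodromy.
By a theorem of Kra \cite{Kra}, an element of $\pi_1(S)$ is pseudo-Anosov on $\mathring S$ exactly when it fills $S$, and Agol observed that all other elements of $\pi_1(N)$ are pseudo-Anosov; see \cite{KL}.
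Dowdall, Kent, and Leininger \cite{DKL} proved that every finitely generated purely pseudo-Anosov subgroup of $\pi_1(N)$ is convex cocompact, and Kahn and Markovi\'c \cite{KM} proved that $\pi_1(N)$ has a wealth of surface subgroups.
So it would be enough to find one of these whose nontrivial elements in $\pi_1(S)$ all fill.

The search for such a subgroup led Kent and Leininger to their width criterion \cite{KL}.
They have since constructed purely pseudo-Anosov surface groups by other means, and they record the existence of one inside a fibered $3$--manifold group as Question 5 of \cite{KLatoroidal}.
We answer this question in the negative for thick manifolds with fibers of large genus.
As in \cite{KL}, a hyperbolic manifold is \textit{$\epsilon$--thick} if its injectivity radius is at least $\epsilon$ everywhere.

\begin{theorem}\label{T:main}
For every $\epsilon>0$ there is a $g_0=g_0(\epsilon)$ with the following property.
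Let $N$ be a closed $\epsilon$--thick hyperbolic $3$--manifold fibering over the circle with fiber $S$ of genus at least $g_0$.
Then every surface subgroup of $\pi_1(N)$ contains a nontrivial element of $\pi_1(S)$ that does not fill $S$.
Consequently, every finitely generated purely pseudo-Anosov subgroup of $\pi_1(N)<\Mod(\mathring S)$ is free.
\end{theorem}

The constant $g_0$ does not depend on the volume of $N$, on the monodromy, or on the surface subgroup.
Thickness passes to covers, and a closed hyperbolic $3$--manifold group has only finitely many conjugacy classes of surface subgroups of a given genus \cite[Corollary 8.8.6]{Thurston}.
This gives the following.

\begin{corollary}
Let $N_0$ be a closed hyperbolic $3$--manifold.
The conclusions of Theorem \ref{T:main} hold for every fibration of every oriented finite cover of $N_0$, except perhaps when the fiber group lies in one of finitely many conjugacy classes in $\pi_1(N_0)$. \qed
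\end{corollary}

The proof has a further consequence in which mapping class groups do not appear.

\begin{corollary}\label{C:Schottky}
The fundamental group of a closed hyperbolic $3$--manifold has Schottky subgroups $\Gamma_1,\ldots,\Gamma_k$ such that every surface subgroup intersects a conjugate of some $\Gamma_i$ nontrivially.
\end{corollary}

The obstruction comes from counting intersections.
Let $M\cong S\times\RR$ be the infinite cyclic cover of $N$, and let $T$ be the generator of the deck group that moves points upward.
A \textit{curve} is the isotopy class of an essential simple closed curve on $S$.
We identify curves with free homotopy classes in $M$, so that $T$ acts on them.
A \textit{path} is a sequence of curves in which consecutive terms have disjoint representatives.
Given a smooth map $\phi\co\Sigma\to N$ of a closed surface and a curve $c$, let $\iota(c)$ be the least number of intersections between $\phi$ and a loop that is freely homotopic to $c$ and transverse to $\phi$.
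Intersections are counted in the product of the domains.
Note that $\iota(Tc)=\iota(c)$.

\begin{criterion}[Crossing criterion]\label{crossing}
Let $\phi\co\Sigma\to N$ be a smooth $\pi_1$--injective map of a closed oriented surface of genus at least two.
Suppose that $c_0,\ldots,c_m$ is a path with $c_m=T^pc_0$ for some $p\geq1$, and that
\[
\sum_{i=1}^m\iota(c_i)<p\,|\chi(\Sigma)|.
\]
Then some nontrivial element of $\phi_*\pi_1(\Sigma)$ is conjugate in $\pi_1(N)$ into the fundamental group of a component of some $S-c_i$.
\end{criterion}

Most of the paper is spent finding such paths.

\begin{theorem}\label{T:paths}
For every $\epsilon>0$ there is a $C=C(\epsilon)$ with the following property.
If $N$ is $\epsilon$--thick and $g\geq3$, then there is a set of curves $\calC$, consisting of finitely many $T$--orbits, such that every map to $N$ of a closed oriented surface $\Sigma$ of genus at least two is homotopic to a smooth map $\phi$ for which there is a path $c_0,\ldots,c_m=T^pc_0$ in $\calC$ with $p\geq 1$ and
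\[
\sum_{i=1}^m\iota(c_i)\leq C\,\frac{\log^4g}{g}\;p\,|\chi(\Sigma)|.
\]
\end{theorem}

\begin{remarks}
1. Finitely generated purely pseudo-Anosov subgroups are known to be free when the monodromy is reducible \cite{LR}, and inside admissible right-angled Artin subgroups \cite{KMT}.
Those ambient groups split along reducible subgroups.
Here the nonfilling elements lie in Schottky groups, whose limit sets separate nothing.
Compare the work of Mackay and Sisto \cite{MS}, who construct quasiisometrically embedded hyperbolic planes that avoid suitable nonseparating subgroups.\\
2. Our argument says nothing about fibers of small genus or about cusped manifolds, and we do not know whether $g_0$ can be taken independent of $\epsilon$.
\end{remarks}

\section{Criterion not to fill}

The proof of the criterion ends with the straightening argument of Gromov and Thurston \cite[Chapter 6]{Thurston}.

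\begin{proof}[Proof of Criterion \ref{crossing}]
Suppose that no such element exists.
Let $N_p=M/\langle T^p\rangle$ and let $\phi_p\co\Sigma_p\to N_p$ be the pullback of $\phi$.
Thus $\Sigma_p$ is a possibly disconnected $p$--fold cover of $\Sigma$.
A loop realizing $\iota(c_i)$ lifts to a loop in $N_p$ that is homotopic to $c_i$ and meets $\phi_p$ exactly $\iota(c_i)$ times.

Choose level surfaces $S_0,\ldots,S_m=T^pS_0$ in $M$ in increasing order, and a vertical annulus with core $c_i$ joining $S_{i-1}$ to $S_i$.
We may arrange that the images of these annuli in $N_p$ have disjoint boundaries.
Let $\Xi\subset N_p$ be the union of the images of the surfaces and annuli.
It is a surface away from a link $L$, along which three sheets meet, and $L$ consists of two copies of each of $c_1,\ldots,c_m$.
Each component of $N_p-\Xi$ is the product of an interval with a component of some $S-c_i$.

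Take a smooth map $h\co N_p\to N_p$, homotopic to the identity, that carries each component of $L$ to one of the lifted loops above.
After a small perturbation, which leaves the number of intersections of $h|_L$ with $\phi_p$ unchanged, $h$ and its restrictions to the strata of $\Xi$ are transverse to $\phi_p$.
Then
\[
\Sigma'=\{(x,y)\in N_p\times\Sigma_p\mid h(x)=\phi_p(y)\}
\]
is a closed oriented surface.
Since $h$ has degree one, the projection $q\co\Sigma'\to\Sigma_p$ has degree one over every component.
The preimage of $\Xi$ under the other projection is a disjoint union $\Theta$ of circles and a trivalent graph with $2\sum\iota(c_i)$ vertices.

If $\gamma$ is a loop in $\Sigma'-\Theta$, then $\phi_pq(\gamma)$ is freely homotopic into $N_p-\Xi$.
By our assumption, $q(\gamma)$ is nullhomotopic.
We may therefore homotope $q$ so that it sends the complement of a regular neighborhood of $\Theta$ to basepoints, one in each component of $\Sigma_p$.
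Cut this neighborhood along transverse arcs into rectangles and hexagons, with one hexagon for each vertex of $\Theta$.
Give $\Sigma_p$ a hyperbolic metric and make $q$ geodesic on the transverse arcs.
Lifting to $\HH^2$, we see that the pullback of the area form has integral zero over each rectangle and at most $\pi$ over each hexagon.
Hence
\[
2\pi p\,|\chi(\Sigma)|\leq 2\pi\sum\iota(c_i),
\]
contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} assuming Theorem \ref{T:paths}]
Choose $g_0\geq3$ so that $C\log^4g<g$ whenever $g\geq g_0$.
The first statement then follows from Criterion \ref{crossing}.

If a finitely generated subgroup of $\pi_1(N)$ is not free, it has a finitely generated, freely indecomposable, noncyclic free factor $H$.
If $H$ has finite index, it contains a finite index subgroup of $\pi_1(S)$.
Otherwise an irreducible compact core \cite{Scott} of the corresponding cover has nonempty incompressible boundary, of genus at least two.
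In both cases $H$ contains a surface group, and so it is not purely pseudo-Anosov, by Kra's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Schottky} assuming Theorem \ref{T:paths}]
The manifold is $\epsilon$--thick for some $\epsilon$, and it has an oriented fibered finite cover $N$, by Agol's theorem \cite{Agol}.
Passing to a further cover, we assume that the fiber has genus at least $g_0(\epsilon)$.
Let $c$ range over orbit representatives for $\calC$, and let the $\Gamma_i$ be the fundamental groups of the components of the $S-c$.
These are Schottky groups \cite{SS}.
Every surface subgroup meets $\pi_1(N)$ in a surface group, to which we apply Theorem \ref{T:paths} and Criterion \ref{crossing}.
\end{proof}

\section{Paths that rarely cross a surface}

From now on $N$ is $\epsilon$--thick and $g\geq3$.
We write $x\lesssim y$ if $x\leq Cy$ for a constant $C$ depending only on $\epsilon$.
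A \textit{fiber} is an embedded surface in $M$ isotopic to $S\times\{0\}$.
Two disjoint fibers bound a product region, which we call a \textit{slab}.

\subsubsection*{Outline of the proof of Theorem \ref{T:paths}.}

We triangulate $N$ with bounded geometry.
The surface $\Sigma$ enters only through a system of weights on the faces, with total weight $\lesssim|\chi(\Sigma)|$, such that $\iota(c)$ is at most the weight of the faces crossed by any representative of $c$ (Section \ref{S:weights}).

Next we move a fiber up through $M$ in discrete steps.
We arrange that it never meets more than about $g^2$ tetrahedra (Section \ref{S:slabs}), and that each face is the site of boundedly many changes, apart from changes in regions that carry no topology (Section \ref{S:sweep}).
We follow a curve on the moving fiber until a change destroys it, and then pass to another.

The cost of these curves is charged to the faces where changes occur.
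Since the fiber has genus $g$, there are many curves to choose from, and a good choice saves a factor of nearly $g$ (Section \ref{S:choice}).
The bound on the number of tetrahedra is what keeps the remaining losses logarithmic.

\subsection{Weights}\label{S:weights}

By a theorem of Breslin \cite{Breslin}, $N$ has a geodesic triangulation whose tetrahedra are bilipschitz to the standard one, with constant depending only on $\epsilon$.
Subdividing twice, we assume that it is simplicial, and we lift it to $M$.
The words \textit{vertex}, \textit{edge}, and \textit{face} refer to this triangulation.
Given numbers $w(\Delta)\geq 0$ for the faces $\Delta$ of $N$, the \textit{weight} of a loop in $M$ in general position is the sum of the numbers $w(\Delta)$ over its crossings with faces.

\begin{lemma}\label{L:weights}
Every map $\Sigma\to N$ as in Theorem \ref{T:paths} is homotopic to a smooth map $\phi$ for which there are integers $w(\Delta)\geq0$ such that
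\[
\sum_{\Delta\subset N}w(\Delta)\lesssim|\chi(\Sigma)|
\]
and such that every loop in $M$ representing a curve $c$ has weight at least $\iota(c)$.
\end{lemma}

\begin{proof}
A one--vertex triangulation of $\Sigma$ has at most $3|\chi(\Sigma)|$ triangles.
Straightening and then smoothing gives a map $\phi$ of area at most $10|\chi(\Sigma)|$.

For each tetrahedron in $\HH^3$ choose a point uniformly at random in the unit ball about its barycenter.
Do this equivariantly, and independently for distinct orbits.
Joining the points of adjacent tetrahedra by geodesics maps the dual graph of the triangulation to $N$ in its usual homotopy class.
This map is almost surely transverse to $\phi$.
Let $w(\Delta)$ be the number of intersections of $\phi$ with the geodesic dual to $\Delta$.
The statement about $\iota$ follows by homotoping a loop into the dual graph.

Each of these random geodesics has bounded length and stays a bounded distance from its face.
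The law of the line containing it has bounded density with respect to the invariant measure on lines.
Every point of $\HH^3$ is near boundedly many faces, and so Crofton's formula shows that the expected value of $\sum w(\Delta)$ is $\lesssim\mathrm{Area}(\phi)$.
\end{proof}

We fix $\phi$ and $w$ as in the lemma.
The fibers and patterns constructed below do not depend on them.

\subsection{Small slabs}\label{S:slabs}

For a compact set $X\subset M$, let $\supp(X)$ be the union of the closed tetrahedra that meet $X$, and let $|X|$ be the number of these tetrahedra.

\begin{proposition}\label{P:slabs}
There are disjoint normal fibers $F_0,F_1,\ldots$ in increasing order, exiting the top end of $M$, such that the slab $W_k$ between $F_k$ and $F_{k+1}$ has the following properties.
We have $|W_k|\lesssim g^2$.
The fibers $F_k$ and $F_{k+1}$ are not normally parallel, and every normal fiber in the interior of $W_k$ is normally parallel to one of them.
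\end{proposition}

The proof uses four standard facts.

\medskip\noindent
(a) \textit{There is a continuous family $H_t\co S\to M$, $t\in\RR$, in the homotopy class of the fiber, which exits the two ends as $t\to\pm\infty$ and has $|H_t(S)|\lesssim g$.}
By Canary's interpolation theorem \cite[Section 5]{Canary}, a useful simplicial hyperbolic surface in this homotopy class is joined to its translate by $T$ through simplicial hyperbolic surfaces.
We concatenate the translates of this homotopy.
Each $H_t$ is $1$--Lipschitz for a hyperbolic cone metric with cone angles at least $2\pi$.
This metric has area at most $2\pi|\chi(S)|$ and injectivity radius at least $\epsilon$, so it has an $\epsilon$--net with $\lesssim g$ points.

For $x$ outside $H_t(S)$, let $\omega_t(x)$ be the algebraic intersection number of $H_t$ with a ray from $x$ to the top end.
It is $0$ for $t\ll0$ and $1$ for $t\gg0$.
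In particular, every point of $M$ lies on some $H_t(S)$.

\medskip\noindent
(b) \textit{If $X\subset M$ is a compact $3$--submanifold and $u\co S\to X$ is homotopic in $M$ to the fiber, then $u_*[S]\in H_2(X)$ is represented by a disjoint union of one fiber and some spheres and tori.}
By Gabai's theorem that the singular and embedded Thurston norms agree \cite[Corollary 6.18]{Gabai}, the class has an embedded representative of norm at most $2g-2$.
Some component separates the ends of $M$, and so maps to $S$ with degree $\pm1$.
That component has genus exactly $g$, so it is incompressible and is a fiber.
The other components have norm zero.

\medskip\noindent
(c) \textit{Let $K$ be a union of $n$ tetrahedra, and call a component of $M-K$ \textup{elementary} if it is bounded and its fundamental group has cyclic image in $\pi_1(M)$. Then the elementary components together contain $\lesssim n$ vertices.}
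Here and below, the trivial group counts as cyclic.
An elementary component lifts to $\HH^3$ or to a quotient of $\HH^3$ by a loxodromic.
The distance to a point or to the axis has Laplacian at least $2$, so the volume of the component is at most half the area of its boundary.

A sphere or torus in $M$ lies in a ball or bounds a solid torus.
So if it is contained in $K$, then every component of $M-K$ inside it is elementary.

\medskip\noindent
(d) \textit{A fiber $G$ can be normalized without meeting any new tetrahedra, and without meeting any given normal surface disjoint from $G$.}
The usual procedure only pushes $G$ across edges that it meets, and compresses it in faces and tetrahedra that it meets.
A vertex changes sides only if it lies inside a sphere discarded after a compression.

\begin{lemma}\label{L:split}
Let $W$ be a slab bounded by normal fibers and containing $V$ vertices.
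There is a normal fiber $G$ in the interior of $W$ such that $|\partial W\cup G|-|\partial W|\lesssim g$, and such that the number of vertices of $W$ below $G$ differs from $V/2$ by $\lesssim|\partial W|+g$.
\end{lemma}

\begin{proof}
Let $a(t)$ be the number of vertices $v$ of $W$ with $\omega_t(v)=1$.
It runs from $0$ to $V$, and its jumps are $\lesssim g$, as $H_t(S)$ contains $\lesssim g$ vertices.
Choose $t$ with $|a(t)-V/2|\lesssim g$, and let $K=\supp(\partial W\cup H_t(S))$.

Let $r\co M\to W$ be the retraction that collapses the two complementary products.
Then $rH_t$ maps into $\partial W\cup(H_t(S)\cap W)$.
Apply (b) in a neighborhood of this set in $W$ that meets no further tetrahedra, and normalize the resulting fiber by (d) to obtain $G$.

Let $v$ be a vertex of $W$ that lies neither in $K$ nor in an elementary component of $M-K$.
The homotopy from $H_t$ to $rH_t$ misses $v$, and $v$ lies outside all of the spheres and tori that were discarded.
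So $v$ is below $G$ if and only if $\omega_t(v)=1$.
By (c), there are $\lesssim|\partial W|+g$ other vertices in $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:slabs}]
Let $\delta\lesssim g$ bound the diameters of the sets $\supp(H_t(S))$, and let $\lambda\co\RR\to M$ be a distance minimizing geodesic from the bottom end to the top.
By (a), (b), and (d), there is a normal fiber $G_j$ in the ball of radius $\delta$ about $\lambda(10j\delta)$ for each $j\geq0$.
These fibers are disjoint and increasing.
Every point lies on some $H_t(S)$, which is connected and meets $\lambda$.
So every point of the slab between $G_j$ and $G_{j+1}$ is within $\delta$ of its boundary or of its intersection with $\lambda$.
The slab therefore has diameter $\lesssim g$, and it contains at most $2^d$ vertices for some integer $d\lesssim g$.

Split each of these slabs in two by Lemma \ref{L:split}, split the resulting slabs again, and continue for $d$ rounds.
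Every slab that arises has $|\partial W|\lesssim(d+1)g\lesssim g^2$.
The number of vertices is halved in each round up to an error $\lesssim g^2$, so the final slabs have $\lesssim g^2$ vertices.
A tetrahedron meeting $W$ either meets $\partial W$ or has a vertex in $W$, and so $|W|\lesssim g^2$.

Finally, keep one fiber from each normal parallelism class, and add normal fibers to each slab until the family is maximal among disjoint families with no two members normally parallel.
By Kneser--Haken finiteness, only finitely many are added to each slab.
\end{proof}

\subsection{Curves on patterns}

A \textit{pattern} $P$ is the intersection of the $2$--skeleton of $M$ with a closed surface $\widehat P$ in general position, where $\widehat P$ consists of one fiber and some spheres, meets each face in arcs, and meets each tetrahedron in disks.
The arcs need not be normal.
We view $P$ as a graph whose \textit{nodes} lie on edges and whose \textit{arcs} lie in faces.
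The weight of an arc is the weight of its face.

A \textit{$P$--curve} is a simple closed curve in $\widehat P$ that is essential in $M$, misses the nodes, and is transverse to $P$.
It lies on the fiber, and so represents a curve.
Its \textit{length} is the number of times it crosses $P$.

If $Y$ is a connected compact subsurface of $\widehat P$ and $\Gamma_Y$ is the image of $\pi_1(Y)$ in $\pi_1(M)$, set
\[
\kappa(Y)=\max\{0,-\chi(\Gamma_Y)\}.
\]
For disconnected $Y$ we sum over components, and for a subgraph of $P$ we take a regular neighborhood.
If disjoint circles cut $\widehat P$ into pieces, then the values of $\kappa$ on the pieces sum to $2g-2$.
Indeed, the essential circles cut the fiber into essential subsurfaces.
Each of these contains one piece obtained from it by deleting disks, and all other pieces lie in disks or spheres.
It follows that $\kappa$ is additive when a subsurface is cut along circles.
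Cutting along a properly embedded arc lowers $\kappa$ by at most one, as this removes a pair of pants.

\begin{lemma}\label{L:girth}
Let $Y\subset\widehat P$ be a compact subsurface with $\kappa(Y)\geq1$ that meets $P$ in disjoint properly embedded intervals.
Assign nonnegative numbers with sum $L$ to these intervals.
Then $Y$ contains a $P$--curve that crosses each interval at most once, and for which the numbers on the intervals crossed have sum $\lesssim L\log g/\kappa(Y)$.
\end{lemma}

\begin{proof}
Discard the components of $Y$ with $\kappa=0$, and let $Y^*$ be obtained by capping off inessential boundary circles with disks.
The components of $Y^*$ are $\pi_1$--injective, and $r=\dim H_1(Y^*;\ZZ/2)$ satisfies $\kappa(Y)<r\leq4g$.

The intervals cut $Y$ into pieces that lie in disks of $\widehat P$.
So the first homology of the dual graph surjects $H_1(Y^*;\ZZ/2)$.
Choose a subgraph, consisting of a spanning forest and $r$ further edges, for which this map is an isomorphism.
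By the theorem of Bollob\'as and Szemer\'edi \cite{BS}, a metric graph with first Betti number $r\geq2$ and total length at most $L$ has an embedded cycle of length at most a universal constant times $L\log r/r$.
Such a cycle is realized by a simple closed curve in $Y$ that is homologically nontrivial in $Y^*$, and hence essential.
\end{proof}

The next lemma is Hempel's surgery argument \cite{Hempel}, with attention to weights.

\begin{lemma}\label{L:join}
Let $a$ and $b$ be $P$--curves of length at most $B\geq2$ and weight at most $L$.
They are joined by a path of $P$--curves, each of length $\lesssim B\log B$, whose total weight is $\lesssim L\log^2B$.
\end{lemma}

\begin{proof}
Weights are integers, so if $L=0$ we may replace it by a tiny positive number.
For an arc or loop $x$, let $\|x\|=\mathrm{length}(x)/B+\mathrm{weight}(x)/L$.
Straightening $a$ and $b$ in the disks of $\widehat P$ shows that $i(a,b)\leq B^2$.
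Any two $P$--curves can be put in minimal position without increasing either norm: in an innermost bigon, replace the side of larger norm by a parallel copy of the other side.

Suppose that $a$ and $b$ are in minimal position and meet at least twice.
Take an arc of $a$ between consecutive intersections, and close it up with whichever arc of $b$ meets $a$ fewer times.
The result $b'$ is essential, by minimality, and
\[
i(b',b)\leq1,\qquad i(b',a)\leq i(a,b)/2,\qquad\|b'\|\leq\|a\|+\|b\|.
\]
Iterating gives a sequence from $b$ to $a$ of $\lesssim\log B$ curves of norm $\lesssim\log B$, in which consecutive terms meet at most once.
Between two terms that meet once, insert the boundary of a regular neighborhood of their union.
\end{proof}

\subsection{Sweeping through the slabs}\label{S:sweep}

The idea of interpolating between normal and almost normal fibers, crossing an entire region of parallel sheets in one move, is taken from Lackenby and Purcell \cite{LP}.
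Their estimates depend on the genus, and we need different bookkeeping.

A \textit{step} from a pattern $P$ to a pattern $P'$ is an identification of a subgraph $Z$ of $P$ with a subgraph of $P'$ by a normal isotopy.
The nodes and arcs of $Z$ \textit{survive} the step, and the other nodes and arcs of $P$ \textit{die}.
The identification extends to regular neighborhoods of $Z$ in $\widehat P$ and $\widehat{P'}$.
It carries $P$--curves in the first neighborhood to homotopic $P'$--curves that cross the same faces.

\begin{proposition}\label{P:sweep}
There are patterns $P_0,P_1,\ldots$, steps from $P_{i-1}$ to $P_i$ with surviving subgraphs $Z_i$, and sets of faces $\Phi_i$ such that the following hold.
Each arc dying at step $i$ is labelled \textup{charged} or \textup{free}.
\begin{enumerate}
\item The patterns $P_{i-1}$ and $P_i$ lie in a slab $W_{k(i)}$ that meets every face in $\Phi_i$. The sequence $k(i)$ is nondecreasing and unbounded.
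\item Each face belongs to at most three of the $\Phi_i$. The charged arcs at step $i$ lie in faces of $\Phi_i$, with at most three in each.
\item Both nodes of a free arc die at the same step as the arc. Each component of the union of the free arcs at step $i$ has cyclic image in $\pi_1(M)$.
\item If $\kappa(Z_i)<g-1$, then some curve is represented by both a $P_{i-1}$--curve and a $P_i$--curve of length at most $3\,\#\Phi_i$ and weight
\[
\lesssim\frac{\log g}{g}\sum_{\Delta\in\Phi_i}w(\Delta).
\]
\end{enumerate}
\end{proposition}

The steps are built from one move.
Let $\sigma$ be a subinterval of an edge that meets $P$ exactly in its endpoints.
To \textit{remove} $\sigma$, delete these two nodes and, in each face containing $\sigma$, join the two loose ends by an arc parallel to $\sigma$.
Any circles that result are discarded.
The removal is \textit{legal} if the two nodes lie on the boundary of a single disk of $\widehat P$.

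\begin{lemma}\label{L:remove}
A legal removal produces a pattern $P'$.
If $\beta$ is an arc joining the two nodes in such a disk, then every $P$--curve disjoint from $\beta$ is homotopic to a $P'$--curve whose crossings are among its own.
\end{lemma}

\begin{proof}
The loop $\sigma\cup\beta$ bounds a disk in the tetrahedron with interior disjoint from $\widehat P$.
Push $\widehat P$ across this disk, by an isotopy supported near $\beta$.
Then compress along circles in faces, and inside tetrahedra, until the surface meets faces in arcs and tetrahedra in disks, discarding any components that miss the edges.
The result meets the $2$--skeleton in $P'$.
As the fiber is incompressible, each compression of it splits off a sphere and replaces a subdisk of the fiber by a disk that misses the $2$--skeleton.
A simple closed curve is carried along by redrawing it in the new disk.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sweep}]
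We use the following result of Stocking \cite{Stocking}, in the form given in \cite[Section 4]{LP}.
If two disjoint closed connected normal surfaces, other than spheres, are topologically parallel but not normally parallel, then between them is an almost normal surface topologically parallel to both.
Applying this in a finite cyclic cover of $N$ in which $W_k$ embeds, we obtain an almost normal fiber $A_k$ in each $W_k$.
It consists of normal disks and one exceptional piece, which is either an octagon or two normal disks joined by a tube parallel to an edge.

The arcs of all of the $F_k$ and $A_k$ are normal.
They cut each face into corner triangles, \textit{rectangles} between parallel arcs, and a single \textit{central region}, which is bordered by at most three arcs.

Fix $k$, write $A=A_k$, and let $P$ be the intersection of $A$ with the $2$--skeleton.
If $A$ has an octagon, then $\widehat P=A$.
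On each side of $A$ there is a subinterval $\sigma$ of an edge joining two corners of the octagon, and we call both sides \textit{active}.
If $A$ has a tube, then compressing it shows that $\widehat P$ consists of a normal fiber $F$ and a normal sphere.
These are joined by a subinterval $\sigma$ of an edge parallel to the tube, and only the side of $A$ containing $\sigma$ is active.
The sphere lies between $F$ and the component of $\partial W_k$ on the active side.
So $F$ is not normally parallel to that component, and must be normally parallel to the other one.

\medskip\noindent
\textbf{Tightening.}
Suppose that the upper side is active, and let $U$ be the slab between $A$ and $F_{k+1}$.
A \textit{segment} is a component of the intersection of $U$ with an edge that has both endpoints on $A$.
Declare opposite sides of a rectangle in $U$ to be equivalent, and consider the equivalence relation on segments that this generates.

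A \textit{batch} begins with the removal of one segment.
It continues by removing the rest of that segment's class, each new segment being opposite one that is already gone.
These later removals are legal.
Indeed, once one side of a rectangle has been removed, its two arcs form a single arc joining the endpoints of the other side.

The first batch begins with $\sigma$.
For an octagon this removal is legal.
For a tube it amounts to tubing $F$ to the sphere, which gives a fiber, and then compressing as in Lemma \ref{L:remove}.
After that, we begin a new batch whenever some segment can be legally removed.
The process stops, as there are finitely many segments.

\begin{claim}
The final pattern is normal, and its fiber $F'$ is normally parallel to $F_{k+1}$.
\end{claim}

\begin{proof}[Proof of claim]
Each closed curve of the pattern in the boundary of a tetrahedron lies in a component of the intersection of that boundary with $U$.
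Such a component meets each edge in at most one interval, unless it borders the octagon.
In that case $\sigma$ cuts it into two pieces, each of which has this property.
So if a curve of the final pattern met an edge twice, it would do so in the endpoints of a segment, and this segment could be legally removed.
Thus every curve meets each edge at most once, and the pattern is normal.

Push the final pattern slightly into $U$.
By Proposition \ref{P:slabs}, it suffices to show that $F'$ is not normally parallel to $F_k$.
If it were, some component of $P$ would lie in the region between them, and every such component would be a parallel copy of $F_k$.
This is impossible when $A$ has an octagon.
When $A$ has a tube, $F$ would lie in the region and the sphere would not, so that $F'$ would cross $\sigma$.
But $\sigma$ was removed.
\end{proof}

Each batch is one step, whose survivors are the nodes and arcs that it leaves untouched.
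One last step discards the spheres and identifies $F'$ with $F_{k+1}$.
If the upper side is not active, this last step is the only one.
We treat the lower side in the same way and reverse the resulting steps.
This gives a sequence from $F_k$ through $P$ to $F_{k+1}$, and we concatenate these sequences over all $k$.

For a batch or a reversed batch, let $\Phi_i$ consist of the faces whose central regions border a segment of the batch.
For the other steps, let $\Phi_i$ be empty.
An arc that dies in a batch belongs either to a rectangle in $U$, in which case it is free, or to a central region in $U$, in which case it is charged.
The arcs that die in a reversed batch are those created by the batch.
They lie in central regions, and they are charged.
The arcs of discarded spheres are free.
Property 1 is clear.
Property 2 holds because a face has one central region, which lies on one side of one $A_k$ in $W_k$ and borders at most three segments.

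\medskip\noindent
\textbf{Property 3.}
Only the second statement, for a batch, needs proof.
The segments and rectangles of the batch form an $I$--bundle over a connected graph, embedded in $U$, and the free arcs lie in its horizontal boundary in $A$.
If the bundle were nontrivial, it would contain a properly embedded M\"obius band with boundary in $A$.
Since $H_2(U,A;\ZZ/2)=0$, this band would separate the orientable manifold $U$, which is impossible.
So the horizontal boundary consists of two disjoint graphs whose inclusions are homotopic in $U$, and hence in $A$.
A noncyclic subgroup of $\pi_1(A)$ contains two elements with positive geometric intersection number.
The two graphs therefore have cyclic image.

\medskip\noindent
\textbf{Property 4.}
A step that adds or discards spheres has $\kappa(Z_i)=2g-2$.
The number $\kappa(Z_i)$ is the same on both sides of a step, so it suffices to treat a batch, in the direction of tightening.
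Let $Q$ be the pattern before the batch.
From $\widehat Q$ delete regular neighborhoods of $Z_i$, of the dying nodes, and of the free arcs.
Unless the batch is the one that begins with the tube, cut also along an arc $\beta$ for its first removal.
By property 3, the resulting subsurface $Y$ has $\kappa(Y)\geq g-1$.
It meets $Q$ only in charged arcs, and meets each in a single interval.
Lemma \ref{L:girth} gives a $Q$--curve in $Y$ with the required length and weight.

This curve is unaffected by the tubing, if there is one.
For each later removal in the batch, we may take $\beta$ close to the arc in the relevant rectangle, which the curve does not cross.
So Lemma \ref{L:remove} and its proof carry the curve through the entire batch without adding crossings.
\end{proof}

\subsection{Choosing the curves}\label{S:choice}

Follow an arc through successive steps.
It stays in one face while the patterns exit $M$, so it eventually dies.
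We call it charged or free throughout its life, according to its label at death.
By property 2, a face contains at most nine charged arcs over the whole sequence.
By property 3, two free arcs that share a node die at the same step.
Hence every connected union of free arcs in any $P_i$ has cyclic image in $\pi_1(M)$.

Let $B\lesssim g^2$ be $18$ times the largest number of faces that meet any one slab $W_k$.
Say that a curve \textit{spans} the steps $i,\ldots,j$ \textit{at cost} $L$ if it is represented on each of $P_{i-1},\ldots,P_j$ with length at most $B$ and weight at most $L$.

Call step $i$ \textit{heavy} if $\kappa(Z_i)<g-1$, and \textit{light} otherwise.
Every single step is spanned by some curve.
For a heavy step this is property 4.
For a light step, apply Lemma \ref{L:girth} to a regular neighborhood of $Z_i$ from which smaller neighborhoods of the nodes and free arcs have been deleted.
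We may therefore define $D_m$ to be the least total cost of a partition of the steps $1,\ldots,m$ into intervals, each spanned by a curve.
Set $D_0=0$.
The $D_m$ are nondecreasing integers, and
\begin{equation}\label{E:cost}
\mbox{a curve that spans the steps $i,\ldots,j$ does so at cost at least $D_j-D_{i-1}$.}
\end{equation}
Let $\Omega_m$ be the total weight of the faces that meet $W_0\cup\cdots\cup W_{k(m)}$.

\begin{proposition}\label{P:choice}
We have $D_m\lesssim\dfrac{\log^2g}{g}\,\Omega_m$.
\end{proposition}

\begin{proof}
Write $d_i=D_i-D_{i-1}$.
By \eqref{E:cost} and properties 2 and 4, the sum of the $d_i$ over the heavy steps $i\leq m$ is $\lesssim\Omega_m\log g/g$.

Now let $i$ be a light step with $d_i>0$.
We divide $\widehat P_{i-1}$ into regions according to how long they survive, with time measured by $D$.
Let $\tau$ range over the powers of two with $\tau>d_i/2$.
Let $j(\tau)$ be the least $j\geq i$ with $D_j-D_{i-1}\geq\tau$, and let $Z(\tau)$ be the subgraph of $P_{i-1}$ that survives the steps $i,\ldots,j(\tau)$.
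If there is no such $j$, let $Z(\tau)$ be empty.
These graphs decrease with $\tau$.
The first is $Z_i$, and they are eventually empty.

Choose regular neighborhoods $R(\tau)$ of the $Z(\tau)$, each contained in the interior of the one before.
Let $Y(\tau)$ be obtained from $R(\tau)$ by deleting the interior of $R(2\tau)$, together with a small neighborhood of the nodes and free arcs that lie in $Z(\tau)$ but not in $Z(2\tau)$.
Free arcs die with their nodes, so this neighborhood is disjoint from $R(2\tau)$, and it has $\kappa=0$.
By additivity,
\begin{equation}\label{E:sum}
\sum_\tau\kappa(Y(\tau))=\kappa(Z_i)\geq g-1.
\end{equation}
For the same reason, a free arc outside $Z(\tau)$ is disjoint from $R(\tau)$.
So $Y(\tau)$ meets only charged arcs, each in at most two intervals, and there are at most $B$ intervals in all.
Let $E(i,\tau)$ be the set of these arcs.
None of them lies in $Z(2\tau)$, and so an arc of $E(i,\tau)$ that dies at step $n$ has
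\begin{equation}\label{E:death}
n\geq i\quad\mbox{and}\quad D_{n-1}-D_{i-1}<2\tau.
\end{equation}

Truncate the weights by setting
\[
w_\tau(a)=\begin{cases}\min\{w(a),\tau\}&\mbox{if }w(a)\geq\tau/(2B),\\0&\mbox{otherwise.}\end{cases}
\]
A $P_{i-1}$--curve in $Y(\tau)$ that crosses each interval at most once spans the steps $i,\ldots,j(\tau)$.
By \eqref{E:cost}, its weight is at least $\tau$, and so its truncated weight is at least $\tau/2$.
Lemma \ref{L:girth}, applied to the truncated weights, gives
\[
\tau\,\kappa(Y(\tau))\lesssim\log g\sum_{a\in E(i,\tau)}w_\tau(a).
\]
Combining this with \eqref{E:sum} and multiplying by $d_i$, we obtain
\begin{equation}\label{E:step}
d_i\lesssim\frac{\log g}{g}\sum_{\tau>d_i/2}\ \sum_{a\in E(i,\tau)}\frac{d_i}{\tau}\,w_\tau(a).
\end{equation}

We sum \eqref{E:step} over the light steps $i\leq m$ with $d_i>0$.
Fix $\tau$ and a charged arc $a$ that dies at step $n$, and consider the indices $i$ with $a\in E(i,\tau)$.
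By \eqref{E:death}, those with $i<n$ have $\sum d_i<2\tau$.
If $i=n$ occurs, then $d_n<2\tau$.
So the pair $(a,\tau)$ contributes at most $4w_\tau(a)$ to the triple sum.
Moreover,
\[
\sum_\tau w_\tau(a)\leq\sum_{\tau\leq w(a)}\tau+\sum_{w(a)<\tau\leq2Bw(a)}w(a)\lesssim w(a)\log g.
\]
The arcs that occur lie in faces counted by $\Omega_m$, with at most nine in each.
The light steps therefore contribute $\lesssim\Omega_m\log^2g/g$ to $D_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:paths}]
Let $m$ be large, and let $a_1,\ldots,a_n$ be the curves in a partition realizing $D_m$.
Any two consecutive ones are represented on a common pattern, where we join them using Lemma \ref{L:join}.
By Lemma \ref{L:weights} and Proposition \ref{P:choice}, we obtain a path from $a_1$ to $a_n$ along which the sum of $\iota$ is
\[
\lesssim D_m\log^2g\lesssim\frac{\log^4g}{g}\,\Omega_m.
\]

It remains to close up the path.
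Fix a compact fundamental domain for $T$, and choose $p=p(m)$ so that $T^{-p}W_{k(m)}$ meets it.
Then $p\to\infty$ with $m$.
The slabs have uniformly bounded diameter, so Lemma \ref{L:weights} gives
\[
\Omega_m\leq(p+O(1))\sum_{\Delta\subset N}w(\Delta)\lesssim(p+O(1))\,|\chi(\Sigma)|,
\]
where $O(1)$ is bounded independently of $m$.
The curves $a_1$ and $T^{-p}a_n$ have representatives that cross at most $B$ faces and lie in a fixed compact set.
They thus belong to a finite set $\calA$ that depends on neither $m$ nor $\Sigma$.
The curve graph is connected, and we fix once and for all a path between each two elements of $\calA$.
Appending the translate by $T^p$ of the path from $T^{-p}a_n$ to $a_1$ produces a path from $a_1$ to $T^pa_1$.
This adds $O(1)$ to the sum of $\iota$, and the required inequality holds once $m$ is large enough.

Finally, every curve on our path either is a translate of a curve on one of the fixed paths, or has a representative that crosses $\lesssim B\log B$ faces.
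Such curves form finitely many $T$--orbits, independently of $\Sigma$, and we let $\calC$ be their union.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves, and J. Manning, Doc. Math. 18 (2013).

\bibitem{BS} B. Bollob\'as and E. Szemer\'edi, \emph{Girth of sparse graphs}, J. Graph Theory 39 (2002).

\bibitem{Breslin} W. Breslin, \emph{Thick triangulations of hyperbolic $n$--manifolds}, Pacific J. Math. 241 (2009).

\bibitem{Canary} R. D. Canary, \emph{A covering theorem for hyperbolic $3$--manifolds and its applications}, Topology 35 (1996).

\bibitem{DDLRS} S. Dowdall, M. G. Durham, C. J. Leininger, J. Russell, and A. Sisto, \emph{Hierarchically hyperbolic surface-by-surface groups}, arXiv:2609.40240.

\bibitem{DKL} S. Dowdall, R. P. Kent IV, and C. J. Leininger, \emph{Pseudo-Anosov subgroups of fibered $3$--manifold groups}, Groups Geom. Dyn. 8 (2014).

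\bibitem{FM} B. Farb and L. Mosher, \emph{Convex cocompact subgroups of mapping class groups}, Geom. Topol. 6 (2002).

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of $3$--manifolds}, J. Differential Geom. 18 (1983).

\bibitem{Ham} U. Hamenst\"adt, \emph{Word hyperbolic extensions of surface groups}, arXiv:math/0505244.

\bibitem{Hempel} J. Hempel, \emph{$3$--manifolds as viewed from the curve complex}, Topology 40 (2001).

\bibitem{KM} J. Kahn and V. Markovi\'c, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012).

\bibitem{KLatoroidal} A. E. Kent and C. J. Leininger, \emph{Atoroidal surface bundles}, arXiv:2405.12067.

\bibitem{KL} R. P. Kent IV and C. J. Leininger, \emph{A geometric criterion to be pseudo-Anosov}, Michigan Math. J. 63 (2014); arXiv:1208.2494.

\bibitem{KMT} T. Koberda, J. Mangahas, and S. J. Taylor, \emph{The geometry of purely loxodromic subgroups of right-angled Artin groups}, Trans. Amer. Math. Soc. 369 (2017).

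\bibitem{Kra} I. Kra, \emph{On the Nielsen--Thurston--Bers type of some self-maps of Riemann surfaces}, Acta Math. 146 (1981).

\bibitem{LP} M. Lackenby and J. S. Purcell, \emph{The triangulation complexity of fibred $3$--manifolds}, Geom. Topol. 28 (2024); arXiv:1910.10914.

\bibitem{LR} C. J. Leininger and J. Russell, \emph{Pseudo-Anosov subgroups of general fibered $3$--manifold groups}, Trans. Amer. Math. Soc. Ser. B 10 (2023).

\bibitem{MS} J. M. Mackay and A. Sisto, \emph{Quasi-hyperbolic planes in relatively hyperbolic groups}, Ann. Acad. Sci. Fenn. Math. 45 (2020).

\bibitem{Scott} G. P. Scott, \emph{Compact submanifolds of $3$--manifolds}, J. London Math. Soc. (2) 7 (1973).

\bibitem{SS} G. P. Scott and G. A. Swarup, \emph{Geometric finiteness of certain Kleinian groups}, Proc. Amer. Math. Soc. 109 (1990).

\bibitem{Stocking} M. Stocking, \emph{Almost normal surfaces in $3$--manifolds}, Trans. Amer. Math. Soc. 352 (2000).

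\bibitem{Thurston} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}
}

\end{document}
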